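# A short proof of the near-linear-time approximation scheme for low-dimensional k-median and k-means

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cohen-Addad, Karthik C. S., Saulpic and Schwiegelshohn showed that $k$-median and $k$-means in $\mathbb R^d$ can be $(1+\varepsilon)$-approximated in time $2^{\tilde O(1/\varepsilon^{d-1})}\,n\operatorname{polylog}n$. We give a short, self-contained proof for both objectives at once. It has three ingredients: a greedy matching, a count of grid columns, and a dynamic program over sets of quadtree cells. A separate final section removes the logarithmic factors from the exponent, which answers their question and matches their lower bound.

## 1. Introduction

The input is a multiset $P\subset\mathbb R^d$ of clients, a set $C\subset\mathbb R^d$ of candidate centers, and an integer $k\ge1$. Let $n=|P|+|C|$. A *solution* is a nonempty set $S\subseteq C$ with $|S|\le k$. Its cost is
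$$\operatorname{cost}(S)=\sum_{p\in P}\operatorname{dist}(p,S)^z,$$
where $z=1$ for $k$-median and $z=2$ for $k$-means. The minimum cost is $\mathrm{OPT}$. The dimension is fixed, and constants in $O(\cdot)$ may depend on it. Arithmetic operations take unit time.

**Previous work.** Arora, Raghavan and Rao [2] gave the first approximation scheme for $k$-median in the plane. Kolliopoulos and Rao [10] achieved near-linear time in every fixed dimension. The first polynomial-time schemes for $k$-means with unbounded $k$ used local search [6, 7], and Cohen-Addad [3] made them faster. Cohen-Addad, Feldmann and Saulpic [4] obtained time $2^{(1/\varepsilon)^{O(d^2)}}n\operatorname{polylog}n$ for both objectives, even in doubling metrics. The best bound we know of is the main theorem of Cohen-Addad, Karthik C. S., Saulpic and Schwiegelshohn.

**Theorem 1** ([5, Theorem 1.1]). *For every $d\ge1$ and $0<\varepsilon\le 1/4$, a randomized algorithm computes, with probability at least $2/3$, a $(1+\varepsilon)$-approximation for $k$-median or $k$-means in $\mathbb R^d$ in time $2^{\tilde O(1/\varepsilon^{d-1})}\,n\operatorname{polylog}n$.*

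Here $\tilde O$ hides powers of $\log(1/\varepsilon)$ and a factor depending on $d$. In our proof that factor is $2^{O(d\log d)}$, as in the analysis of [5]. The power of $\log n$ does not depend on $d$.

**What is new.** Sections 2–6 prove Theorem 1 without using any outside result. The table compares the two proofs.

| Proof in [5] | This proof |
|---|---|
| Classifies centers, deletes some optimal ones, adds others, and shows that probably at most $k$ remain (imported from [4]) | Takes one end of each edge of a greedy matching |
| A three-part budget and a six-case analysis, redone for $k$-median | Two bounds on one quantity per client, for both objectives |
| Portals, portal-respecting paths and rounded distance labels | Only the outermost occupied cell of a column matters |
| Correctness of the dynamic program is imported from [4] | Two short inductions |
| Starts from a constant-factor approximation | Starts from any $k$ candidates |

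Section 7 is not needed for Theorem 1. It changes one definition and obtains a stronger result.

**Theorem 2.** *For $d\ge2$, the running time in Theorem 1 can be improved to $2^{O(1/\varepsilon^{d-1})}\,n\operatorname{polylog}n$.*

This answers the algorithmic part of [5, Question 1.1]. Up to the constant in the exponent, it matches the Gap-ETH lower bound of [5, Theorem 1.2]. We neither use nor reprove that lower bound.

**Borrowed ideas.** The shifted quadtree is Arora's [1]. From [4] we take four ideas: moving a badly separated client to its center in a reference solution, opening badly separated reference centers, indexing tables by rounded cost, and iterating to improve the reference solution. Opening such centers also appears in [3], as does guessing approximate positions of centers. From [5] we take the form of the objective for moved clients and the idea of averaging capped errors over levels. Pairing the centers of two solutions is a familiar device, used for example in [8].

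## 2. The algorithm

Assume that $P$ and $C$ lie in $\{0,\dots,\Delta-1\}^d$, where $\Delta=(n/\varepsilon)^{O(1)}$ is a power of two. Section 6 justifies this. Assume also that $k\le|C|$. Let $\delta\le1/2$ be a power of $1/2$, to be fixed later.

**The quadtree.** Translate the input by a uniformly random vector in $\{0,\dots,\Delta-1\}^d$. The *root* is the set $\{0,\dots,2\Delta-1\}^d$. Split it recursively into $2^d$ equal cubes, down to single points. The resulting sets of lattice points are the *cells*. A cell of *side* $\ell$ has $\ell^d$ points and diameter $\sqrt d(\ell-1)$. There are $h=O(\log(n/\varepsilon))$ levels.

Let $T(x,y)$ be the largest $\ell$ such that $x$ and $y$ lie in different cells of side $\ell$, and put $T(x,x)=0$. Clearly
$$T(x,y)\le\max\{T(x,w),T(w,y)\}.$$
For input points $x,y$ and $t>0$,
$$\Pr[T(x,y)>t]\le \sqrt d\,|x-y|/t. \tag{1}$$
Indeed, let $\ell$ be the least side exceeding $t$; if there is none, the event is impossible. The grid of side $\ell$ separates $x$ from $y$ in coordinate $i$ with probability at most $|x_i-y_i|/\ell$. Now sum over $i$.

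Call $x$ and $y$ *torn* if $\delta T(x,y)>|x-y|$. By (1), this has probability at most $\sqrt d\,\delta$.

**Boxes.** For a point $x$ and a cell $b$, let $\operatorname{far}(x,b)=\max_{y\in b}|x-y|$. Let $\operatorname{box}(x,s)$ be the cell of side $\max\{1,\delta T(x,s)\}$ that contains $s$. Think of it as the blurred position of $s$ as seen from $x$.

Given a solution $S$, call a cell *open* if it meets $S$. For each point $x$ of the root, let $b_S(x)$ be a cell $\operatorname{box}(x,s)$, $s\in S$, that minimizes $\operatorname{far}(x,\cdot)$. This cell is open, and
$$\operatorname{far}(x,b_S(x))\le|x-s|+\sqrt d\,\delta\,T(x,s)\qquad\text{for every }s\in S. \tag{2}$$

**One round.** The algorithm repeatedly replaces a current solution $A$, padded to exactly $k$ centers, as follows.

1. For each client $p$, find $a_p\in A$ with $|p-a_p|\le4\sqrt d\operatorname{dist}(p,A)$.
2. Draw a fresh random shift. Put $\tilde p=a_p$ if $p$ and $a_p$ are torn, and $\tilde p=p$ otherwise.
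3. Define
$$\operatorname{price}(p,b)=\bigl(|p-\tilde p|+\operatorname{far}(\tilde p,b)\bigr)^z,\qquad \Phi(S)=\sum_{p\in P}\operatorname{price}(p,b_S(\tilde p)).$$
Replace $A$ by a solution of cost at most $(1+\varepsilon)\min_S\Phi(S)$.

Step 1 takes near-linear time. If $p\in A$, take $a_p=p$. Otherwise, for $\ell=1,2,4,\dots$, search the cube of the unshifted side-$\ell$ grid that contains $p$, together with its $3^d-1$ neighbors. If a center is first found at scale $\ell$, it is within $2\sqrt d\,\ell$ of $p$, while $\operatorname{dist}(p,A)\ge\ell/2$.

Section 3 shows that $\min_S\Phi(S)$ is small. Sections 4 and 5 implement step 3.

## 3. A cheap solution exists

**Lemma 1.** *There is a solution $S$, depending on the shift, with*
$$\mathbb E\,\Phi(S)\le \mathrm{OPT}+O(\delta\log(1/\delta))\operatorname{cost}(A).$$

*Proof.* Let $S^*$ be an optimal solution with exactly $k$ centers. Before drawing the shift, match $A$ to $S^*$ greedily: repeatedly join a closest pair consisting of an unmatched point of $A$ and an unmatched point of $S^*$.

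For $a\in A$, let $o$ be its nearest point in $S^*$, and let $\pi(a)$ be the first edge that uses $a$ or $o$. The pair $(a,o)$ was available when this edge was chosen, so the edge has length at most $|a-o|$. Hence both ends of $\pi(a)$ lie within $2\operatorname{dist}(a,S^*)$ of $a$.

Form $S$ by taking one end of each matching edge. If its end $a\in A$ is torn from an end of $\pi(a)$, take $a$. Otherwise take its end in $S^*$. Then $|S|\le k$, and:

- **(i)** Each point of $S^*$ is missing from $S$ with probability at most $2\sqrt d\,\delta$.
- **(ii)** Each $a\in A$ has a center $s\in S$ that is not torn from it and satisfies $|a-s|\le2\operatorname{dist}(a,S^*)$.

For (ii), use $s=a$ if $a$ was taken, and otherwise the end of $\pi(a)$ that was taken.

Now fix a client $p$. Let $a=a_p$, let $o$ be the point of $S^*$ nearest to $p$, and put
$$r_p=|p-a|+|p-o|,\qquad \lambda=|p-\tilde p|+\operatorname{far}(\tilde p,b_S(\tilde p)).$$
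The contribution of $p$ to $\Phi(S)$ is $\lambda^z$. We bound $\lambda$ in two ways.

*A bound that always holds.* Take $s$ from (ii), so that $|a-s|\le2r_p$. Neither $\tilde p,a$ nor $a,s$ are torn, so
$$\delta T(\tilde p,s)\le\max\{|\tilde p-a|,|a-s|\}\le2r_p.$$
Also $|p-\tilde p|+|\tilde p-s|\le|p-a|+|a-s|\le3r_p$. By (2), $\lambda\le c\,r_p$ with $c=5\sqrt d$.

*A bound that usually holds.* By (i), with probability at least $1-3\sqrt d\,\delta$ we have both $\tilde p=p$ and $o\in S$. In that case (2) gives $\lambda\le|p-o|+\sqrt d\,\delta T(p,o)$.

Together, the two bounds give
$$\mathbb E\,(\lambda-|p-o|)_+\le O(\delta r_p)+\mathbb E\min\{\sqrt d\,\delta T(p,o),\;c\,r_p\}. \tag{3}$$
By (1), the last term is at most
$$\int_0^{c r_p}\min\{1,\,d\delta r_p/t\}\,dt=O(\delta\log(1/\delta))\,r_p.$$
Since $\lambda\le cr_p$, we have $\lambda^z\le|p-o|^z+z(cr_p)^{z-1}(\lambda-|p-o|)_+$. Therefore
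$$\mathbb E\,\lambda^z\le|p-o|^z+O(\delta\log(1/\delta))\,r_p^z.$$
Sum over $p$, using $\sum_p r_p^z=O(\operatorname{cost}(A)+\mathrm{OPT})=O(\operatorname{cost}(A))$. ∎

## 4. Few boxes are used across the boundary of a cell

The *interface* of a cell $Q$ under a solution $S$ is
$$W_Q=\{b_S(x):x\in Q,\ b_S(x)\not\subseteq Q\}\ \cup\ \{b_S(x):x\notin Q,\ b_S(x)\subseteq Q\}.$$
If $Q$ has side $D$, let $Q^+$ be the set of points within distance $\sqrt d\,D$ of $Q$.

**Lemma 2.** *If $Q$ is open and has side $D$, then $W_Q$ has at most $m=O(\delta^{-(d-1)}+\log(1/\delta))$ members. Each lies in $Q^+$ and has side at least $\delta D$.*

*Proof.* Let $x$ contribute $b=b_S(x)=\operatorname{box}(x,s)$ to $W_Q$. Put $T=T(x,s)$, and let $\ell=\max\{1,\delta T\}$ be the side of $b$.

If $x$ and a center $s'$ both lie in $Q$, then $\operatorname{box}(x,s')\subseteq Q$. This has two consequences.

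- Exactly one of $x,s$ lies in $Q$. So $T\ge D$ and $\ell\ge\delta D$.
- We have $b\subseteq Q^+$. This is immediate if $x\notin Q$. If $x\in Q$, comparison with a center in $Q$ gives $\operatorname{far}(x,b)\le\sqrt d\,D$.

In particular $\ell=O(D)$, so $D\le T\le O(D/\delta)$.

Let $R$ be the cell of side $T$ that contains $s$. Since $x\notin R$, the point $x$ lies beyond one of the $2d$ facets of $R$. Arrange the side-$\ell$ cells of $R$ in columns perpendicular to that facet.

Then *$b$ is the open cell of its column that is nearest to the facet*. Indeed, every center $s'\in R$ has $T(x,s')=T$. So a nearer open cell in the column would equal $\operatorname{box}(x,s')$ for some $s'\in S$, and it would have smaller $\operatorname{far}(x,\cdot)$.

Thus $b$ is determined by $R$, the facet and the column. For a given $T\ge D$, only $O(1)$ cells $R$ meet $Q^+$. Each has $O(D/\ell)^{d-1}\le O(D/(\delta T))^{d-1}$ columns that meet $Q^+$. Sum over $T=D,2D,4D,\dots,O(D/\delta)$. The total is $O(\delta^{-(d-1)})$ for $d\ge2$ and $O(\log(1/\delta))$ for $d=1$. ∎

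There are $O(\delta^{-d})$ cells of side at least $\delta D$ inside $Q^+$. Let $\mathcal F_Q$ be the family of all sets of at most $m$ of them. This family does not depend on $S$, and it contains $W_Q$ whenever $Q$ is open. It can be listed in time
$$M=2^{O(m\log(1/\delta))}.$$

## 5. The dynamic program

We now use only two facts about the map $b_S$. Its values are open cells, and the interface of each open cell $Q$ belongs to a family $\mathcal F_Q$ that can be listed in time $M$ without knowing $S$.

**Lemma 3.** *A solution of cost at most $(1+\varepsilon)\min_S\Phi(S)$ can be found in time $(M/\varepsilon)^{O(1)}\,n\operatorname{polylog}n$.*

*Proof.* Say that a client $p$ *lives in* $Q$ if $\tilde p\in Q$. A *state* is a pair $(Q,W)$, where $Q$ is a cell that meets $C$ and $W\in\mathcal F_Q$. Informally, we must place a center in each member of $W$ inside $Q$, and we may assume that the other members contain centers.

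A *move* from $(Q,W)$ is a choice of states $(Q_1,W_1),\dots,(Q_t,W_t)$ on distinct children of $Q$, with $t\ge1$ unless $Q$ is a leaf. The set $U=\{Q\}\cup W\cup W_1\cup\dots\cup W_t$ must satisfy two conditions:

- **(a)** Every $b\in U$ with $b\not\subseteq Q$ belongs to $W$.
- **(b)** Every $b\in U$ with $b\subsetneq Q$ lies in some $Q_i$ and belongs to that $W_i$.

The *fee* of the move is the sum of $\min_{b\in U}\operatorname{price}(p,b)$ over the clients that live in $Q$ but in no $Q_i$.

Bottom-up, we compute for each state a list of pairs $(X,v)$, where $\emptyset\ne X\subseteq C\cap Q$. At a leaf, the only pair is $(Q,\text{fee})$. Elsewhere, each move contributes all pairs
$$(X_1\cup\dots\cup X_t,\ \text{fee}+v_1+\dots+v_t)$$
with $(X_i,v_i)$ in the list of $(Q_i,W_i)$. From the list of $(\text{root},\emptyset)$, we output the set $X$ of a pair with $|X|\le k$ and least $v$.

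*Soundness.* We claim that every pair $(X,v)$ in the list of $(Q,W)$ has two properties:

- $X$ meets every member of $W$ contained in $Q$.
- If $Y\supseteq X$ meets every member of $W$, then $\sum_{p\text{ lives in }Q}\operatorname{dist}(p,Y)^z\le v$.

By (b), induction and $X\neq\emptyset$, the set $X$ meets every member of $U$ contained in $Q$. This gives the first property. By (a), $Y$ then meets every member of $U$. So, by induction, the clients living in $Q_i$ cost at most $v_i$. The others cost at most the fee, because $\operatorname{dist}(p,Y)^z\le\operatorname{price}(p,b)$ whenever $Y$ meets $b$. This proves the claim. At the root it gives $\operatorname{cost}(X)\le v$.

*Completeness.* Fix a solution $S$ and an open cell $Q$. We check that the open children $Q_i$, with their interfaces, form a move from $(Q,W_Q)$.

For (a), suppose $b\in W_{Q_i}$ and $b\not\subseteq Q$. Then $b=b_S(x)$ for some $x\in Q_i\subseteq Q$, so $b\in W_Q$.

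For (b), a member $b\subsetneq Q$ of $U$ is open, so it lies in an open child $Q_i$. If $b$ comes from $W_Q$, or from $W_{Q_j}$ with $j\ne i$, then $b=b_S(x)$ for some $x\notin Q_i$. So $b\in W_{Q_i}$.

Moreover, if $p$ lives in $Q$ but in no open child, then $b_S(\tilde p)\in U$. Indeed, this cell equals $Q$, or is not contained in $Q$ and so belongs to $W_Q$, or lies in some $Q_i$ and so belongs to $W_{Q_i}$.

By induction, the list of $(Q,W_Q)$ contains a pair $(S\cap Q,v)$ with
$$v\le\sum_{p\text{ lives in }Q}\operatorname{price}(p,b_S(\tilde p)).$$
The root has empty interface, so the list of $(\text{root},\emptyset)$ contains $(S,v)$ with $v\le\Phi(S)$.

*Keeping the lists short.* Let $\eta=\varepsilon/(2^{d+1}h)$. Form the sums one child at a time. After each addition, round every nonzero value up to a power of $1+\eta$. In every intermediate or final list, keep only one pair per value, with smallest $|X|$. Store each $X$ by its size and back-pointers.

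Rounding up preserves soundness. A summand is rounded at most $2^dh$ times, and sizes add because the $X_i$ are disjoint. So each pair of the untrimmed root list is replaced by one with no more centers, whose value is larger by a factor of at most $(1+\eta)^{2^dh}\le1+\varepsilon$.

Nonzero values lie between $1$ and $O(n\Delta^2)$, so each list has $O(\eta^{-1}\log(n\Delta))$ entries. At most $nh$ cells meet $C$, each has at most $(M+1)^{2^d+1}$ combinations of a state and a move, and each client lives in $h$ cells. The time bound follows. ∎

## 6. Proof of Theorem 1

**Iteration.** Choose $\delta=\Theta(\varepsilon/\log(1/\varepsilon))$ so that the error term in Lemma 1 is at most $\varepsilon\operatorname{cost}(A)$. By Lemmas 1–3, one round turns $A$ into a solution $A'$ with
$$\mathbb E\operatorname{cost}(A')\le(1+\varepsilon)(\mathrm{OPT}+\varepsilon\operatorname{cost}(A)).$$
Since $\varepsilon\le1/4$, this implies
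$$\mathbb E[\operatorname{cost}(A')-\mathrm{OPT}]\le3\varepsilon\,\mathrm{OPT}+\tfrac12(\operatorname{cost}(A)-\mathrm{OPT}).$$

Start with any $k$ candidates; they cost $O(n\Delta^2)$. After $O(\log(n/\varepsilon))$ rounds, the expected excess over $\mathrm{OPT}$ is at most $6\varepsilon\,\mathrm{OPT}+\varepsilon$.

Every cost is either $0$ or at least $1$. If $\mathrm{OPT}=0$, Markov's inequality shows that the output is optimal with probability at least $3/4$. Otherwise it shows that the excess is at most $21\varepsilon\,\mathrm{OPT}$ with probability at least $2/3$.

Since $M=2^{\tilde O(1/\varepsilon^{d-1})}$, rescaling $\varepsilon$ proves the theorem for inputs on the grid.

**Reduction to the grid.** This step is routine, and we include it for completeness. On each axis, sort the coordinates of $P\cup C$. For $g\ge0$, cut space at every gap longer than $g$ between consecutive coordinates. This partitions the input into classes of diameter at most $\sqrt d\,ng$. Points at distance at most $g$ share a class.

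Call $g$ *feasible* if at most $k$ classes contain clients and each of them contains a candidate. Feasibility is monotone in $g$ and changes only at gap lengths. So binary search finds the least feasible $g$ in time $O(n\log^2n)$.

Write $\|S\|=\operatorname{cost}(S)^{1/z}$ and $\omega=\mathrm{OPT}^{1/z}$. Then
$$g\le\omega\le\sqrt d\,n^2g.$$
The first inequality holds because the largest connection distance in an optimal solution is feasible. The second follows by opening one candidate in each class that contains clients. If $g=0$, that solution is optimal.

Otherwise, scale so that $g=\sqrt d\,n/\varepsilon$, and make two changes.

1. Shrink every gap longer than $G=10\sqrt d\,n^2g$ to length $G$. This preserves $\min\{|x-y|,G\}$ for all input points, and hence $\min\{\|S\|,G\}$ for all $S$.
2. Round all coordinates to the nearest integer. This changes each distance by at most $\sqrt d$, and each $\|S\|$ by at most $\sqrt d\,n\le\varepsilon\omega$.

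After a translation, the coordinates are integers in $[0,O(n^4/\varepsilon)]$. Let $S$ be a $(1+\varepsilon)$-approximate solution of this instance. Before rounding, it satisfies $\|S\|\le(1+\varepsilon)^2\omega+\varepsilon\omega<G$. So its cost in the original instance is $(1+O(\varepsilon))\mathrm{OPT}$.

This completes the proof of Theorem 1. ∎

## 7. Removing the logarithms: proof of Theorem 2

The logarithms come from the last term of (3) and from the number of bits needed to name a box. We remove both by redefining $b_S$. The rounds, the matching and the dynamic program stay the same. Here we do use portals, at several densities, as is done in a different way for TSP in [9]. Let $d\ge2$, and let $\delta$ be sufficiently small in terms of $d$.

### The new boxes

Let $J$ be the least integer with $32^J\delta\ge2\sqrt d$. Consider a cell $R$ of side $T$, and put $u=\delta T$. Let $\hat R$ be the union of the unit cubes centered at the points of $R$.

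For each *rank* $j=0,\dots,J$, place a grid of *portals* with spacing $2^ju$ on each facet of $\hat R$. Portals of different cells or ranks count as distinct.

Given $S$, a rank-$j$ portal $q$ of an open cell $R$ selects a nearest center $s'\in S\cap R$. If $|q-s'|\le2\sqrt d\,32^ju$, then $q$ *nominates* the cell of side $\max\{1,2^{-j}u\}$ that contains $s'$.

Let $b_S(x)$ minimize $\operatorname{far}(x,\cdot)$ among the following open cells:

- the smallest open cell containing $x$;
- all cells nominated by portals of the maximal cells that do not contain $x$.

Define $\Phi$ and $W_Q$ from this map as before.

### Counting interfaces

**Lemma 4.** *The two facts used in Section 5 now hold with $M=2^{O(\delta^{-(d-1)})}$.*

*Proof.* Let $Q$ be open with side $D$, and let $x$ contribute $b=b_S(x)$ to $W_Q$. The smallest open cell containing $x$ lies in $Q$ exactly when $x\in Q$. So $b$ is not that cell, and, as in Lemma 2, $b\subseteq Q^+$.

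Thus $b$ is nominated by a rank-$j$ portal $q$ of a maximal cell $R$ not containing $x$. Let $T$ be the side of $R$. For some $y\in b\subseteq R$, exactly one of $x,y$ lies in $Q$. Hence $T=T(x,y)=2^iD$ with $i\ge0$. Since $b\subseteq Q^+$, we have $2^{-j}\delta T=O(D)$. So both $i$ and $j$ are $O(\log(1/\delta))$.

Fix $i$ and $j$. Only $O(1)$ cells $R$ of side $T$ meet $Q^+$, and $q$ lies within $O(32^ju)$ of $Q^+$. The number of possible portals $q$ is therefore
$$O\!\left(\frac{D+32^ju}{2^ju}\right)^{d-1}=O\!\left(2^{-i-j}\delta^{-1}+\delta^{-4/5}\right)^{d-1},$$
where we used $16^j\le16^J=O(\delta^{-4/5})$. Each such portal has $O(64^j)^d=2^{O(j+1)}$ possible nominees, which can be listed without knowing $S$.

Let $\mathcal F_Q$ consist of all sets obtained by choosing, for each of these portals, one possible nominee or none. Then $W_Q\in\mathcal F_Q$. The logarithm of the number of choices is at most
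$$\sum_{i,j}O(j+1)\left((2^{-i-j}\delta^{-1})^{d-1}+\delta^{-4(d-1)/5}\right)=O(\delta^{-(d-1)}).$$
Here the first terms form a convergent series because $d\ge2$, and the second terms total $O(\delta^{-4(d-1)/5}\log^3(1/\delta))$. ∎

### Bounding the error

For $x\ne s$, put $r=|x-s|$, $T=T(x,s)$ and $u=\delta T$. Let $j\ge0$ be least with $r\le32^ju$. Since $r\le2\sqrt d\,T$, we have $j\le J$.

Call the pair *grazing* if some coordinate of $x$ or $s$ is at distance less than $8^ju$ from $T\mathbb Z-\frac12$. These are the positions of the facets of the cubes $\hat R$ of side $T$. Define $e(x,x)=0$ and
$$e(x,s)=\begin{cases}3d\,2^{j}u&\text{if the pair is grazing,}\\ 3d\,2^{-j}u&\text{otherwise.}\end{cases}$$

**Lemma 5.**

1. *For every $s\in S$, $\operatorname{far}(x,b_S(x))\le|x-s|+e(x,s)$.*
2. *Always, $e(x,s)=O(|x-s|+\delta T(x,s))$.*
3. *For input points $x,s$ and any fixed $\Lambda\ge|x-s|$, $\mathbb E\min\{e(x,s),\Lambda\}=O(\delta\Lambda)$.*

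*Proof.* All three parts are trivial if $x=s$, so assume $x\ne s$.

*Part 1.* Let $R$ be the cell of side $T$ containing $s$. It is a maximal cell not containing $x$. The segment $xs$ crosses the boundary of $\hat R$ at a point $y$. Choose a rank-$j$ portal $q$ of $R$ with $|q-y|\le\sqrt d\,2^ju$.

Then $|q-s|\le2\sqrt d\,32^ju$. So $q$ nominates a cell of diameter at most $\sqrt d\,2^{-j}u$ that contains a center no farther from $q$ than $s$ is. Hence
$$\operatorname{far}(x,b_S(x))\le|x-q|+|q-s|+\sqrt d\,2^{-j}u.$$
The triangle inequality gives $|x-q|+|q-s|\le r+2\sqrt d\,2^ju$, which settles the grazing case.

Otherwise $|x-y|$ and $|s-y|$ are both at least $8^ju$. Apply the inequality
$$|v+w|\le|v|+\frac{\langle v,w\rangle}{|v|}+\frac{|w|^2}{2|v|}$$
with $w=q-y$, once for $v=y-x$ and once for $v=y-s$. These two vectors point in opposite directions, so the linear terms cancel. Therefore
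$$|x-q|+|q-s|\le r+\frac{d\,4^ju^2}{8^ju}=r+d\,2^{-j}u,$$
which settles the other case.

*Part 2.* If $j=0$, then $2^ju=\delta T$. If $j\ge1$, then $32^{j-1}u<r$, so $2^ju\le2r$.

*Part 3.* We sum over the possible values $\ell$ of $T(x,s)$. Each determines $u=\delta\ell$ and $j$. By (1), the event $T(x,s)=\ell$ has probability $O(r/\ell)$.

Each coordinate of $x$ and $s$ is uniform modulo $\ell$. For any $\tau>0$, at most $4\tau$ residues lie at distance less than $\tau$ from $\ell\mathbb Z-\frac12$. So the event that $T(x,s)=\ell$ and the pair is grazing has probability $O(8^j\delta)$.

If $j\ge1$, then $32^ju<32r$. So $\ell$ contributes at most
$$O\bigl(2^{-j}u\cdot r/\ell+2^ju\cdot8^j\delta\bigr)=O(2^{-j}\delta r).$$
Each $j\ge1$ arises from at most five values of $\ell$, so these contributions total $O(\delta r)$.

If $j=0$, then $\ell\ge r/\delta$ and $\min\{e,\Lambda\}\le\sqrt{3d\,\delta\ell\Lambda}$. Summing over powers of two, these values contribute
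$$\sum_{\ell\ge r/\delta}O\!\left(\frac r\ell\sqrt{\delta\ell\Lambda}\right)=O\bigl(\delta\sqrt{r\Lambda}\bigr)=O(\delta\Lambda).\qquad∎$$

### Conclusion

The proof of Lemma 1 used the map $b_S$ only through (2). Use Lemma 5(1) in its place.

By Lemma 5(2), the bound $\lambda\le c\,r_p$ still holds, with a larger constant $c$. The last term of (3) becomes $\mathbb E\min\{e(p,o),c\,r_p\}$, which is $O(\delta r_p)$ by Lemma 5(3). Hence
$$\mathbb E\,\Phi(S)\le\mathrm{OPT}+O(\delta)\operatorname{cost}(A).$$
We may therefore take $\delta=\Theta(\varepsilon)$ in Section 6. By Lemmas 3 and 4, the running time is $2^{O(1/\varepsilon^{d-1})}\,n\operatorname{polylog}n$. This proves Theorem 2. ∎
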